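\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
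\newcommand{\tp}[1]{{}^t#1}
\newcommand{\nm}[1]{\lVert#1\rVert}

\begin{document}

\title[Growth of geodesic linking numbers]{The optimal growth exponent and the mean square of geodesic linking numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Christensen showed that linking numbers $\iota(T;s)$ of special geodesics in arithmetic hyperbolic $3$-folds have a generating series with a Siegel modular completion, and that they are $O(\det(T)^{3/2+\varepsilon})$. We lower the exponent to $1/2$ and prove that this is optimal. We also prove an asymptotic formula with a power saving for their mean square, which shows that the correct exponent on average is $1/4$. The leading constant comes from an expansion of the uncompleted series into orthogonal automorphic functions, the first of which is Christensen's completion.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
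\tableofcontents

\section{Introduction}

When linking numbers of geodesics in an arithmetic hyperbolic $3$-fold are summed over suitable families, they become the coefficients of a series which is nearly a Siegel modular form. This was discovered by Christensen \cite{C1}, using the theta series of Kudla and Millson \cite{KuM}. The sequel \cite{C2} extends the modularity to odd dimensions, totally real base fields and more general boundary cycles. Here we return to the setting of \cite{C1} and ask how large the linking numbers are.

In this introduction $M=\Gamma\backslash\cH$, where $\cH$ is hyperbolic $3$-space and $\Gamma\subset\PSL_2(\Z[i])$ is torsion-free of finite index. The upper bounds and the asymptotic formula are proved below for every rational quadratic space of signature $(3,1)$.

\subsection{Special geodesics}

Let $L$ be the lattice of binary Hermitian forms over $\Z[i]$. A pair $X\in L^2$ with positive definite Gram matrix $T$ gives two planes in $\cH$ that meet along an oriented geodesic. Summing over the $\Gamma$-orbits of such pairs gives a cycle $c(T)$ in $M$. Its components are closed exactly when $\det T$ is not a square.

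Fix a null-homologous union $c$ of closed geodesics and a Seifert surface $s$ for $c$ in $M$. Let $\iota(T;s)$ be the intersection number of $c(T)$ and $s$, where points of $c$ count one half and common components contribute a self-linking number. A closed geodesic is called \emph{hyperbolic} if it comes from an element of real trace. When the components of $c$ are hyperbolic, Christensen proves that
\[
I(\tau;s)=\sum_{T>0}\iota(T;s)e^{2\pi i\tr(T\tau)}
\]
has a non-holomorphic completion $F(\tau;s)$ of genus $2$ and weight $2$, and deduces that
\[
|\iota(T;s)|\ll\det(T)^{3/2+\varepsilon};
\]
see \cite[Theorems 1.2 and 1.5]{C1}. He notes that $3/2$ seems to be the limit of his method, and we know of no later improvement.

\subsection{Main results}

Our first result determines the exponent.

\begin{theorem}\label{thm:A}
\begin{enumerate}[label=(\alph*),font=\upshape]
\item For every $c$ and $s$, and every $\varepsilon>0$, we have $|\iota(T;s)|\ll\det(T)^{1/2+\varepsilon}$.
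\item For every $\Gamma$ there is a Seifert surface $s$, bounded by hyperbolic geodesics, such that
$\limsup_{\det T\to\infty}|\iota(T;s)|\det(T)^{-1/2}>0$.
\end{enumerate}
\end{theorem}

Most coefficients are far smaller. Write $\epsilon(T)$ for the order of the stabilizer of $T$ in $\SL_2(\Z)$, and put
\[
S(Y)=\sum_{\substack{T\bmod\SL_2(\Z)\\ 0<\det T\le Y}}\frac{|\iota(T;s)|^2}{\epsilon(T)}.
\]
In Section \ref{sec:theta} we define explicit automorphic functions $F_0,F_1,F_2,\dots$ on $\Sp_4(\R)$. They are pairwise orthogonal, $F_0$ corresponds to $F(\tau;s)$, and their Abel sum corresponds to $I(\tau;s)$ itself.

\begin{theorem}\label{thm:B}
If the components of $c$ are hyperbolic, then $\sum_n\nm{F_n}^2$ is finite, and for some $\delta>0$
\[
S(Y)=\frac{128\pi^4}{3}\Big(\sum_{n\ge0}\nm{F_n}^2\Big)Y^2+O(Y^{2-\delta}).
\]
The leading constant is positive unless every $\iota(T;s)$ vanishes. For arbitrary closed geodesics we have $S(Y)\ll Y^2(\log Y)^2$.
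\end{theorem}

The norms are taken with respect to the invariant probability measure. There are $\asymp Y^{3/2}$ classes of $T$ with $\det T\le Y$. So in the hyperbolic case, the proportion of them with $|\iota(T;s)|>B\det(T)^{1/4}$ is $O(B^{-2})$.

The exponent $1/4$ cannot be lowered even for closed $c(T)$, as soon as one such linking number is nonzero (Corollary \ref{cor:closed}). This applies to \cite[Example 4.9]{C1}, where $\iota(T;s)=8$ for a matrix of determinant $23/4$.

\begin{remark}
For holomorphic cusp forms, mean squares of coefficients are treated by the Rankin--Selberg method; see for example \cite{BR}. Luo, Rudnick and Sarnak \cite{LRS} used that method to find the variance of closed geodesics on the modular surface against smooth test functions. It does not apply directly here, because $I(\tau;s)$ is not modular and intersection with $s$ is a discontinuous test function. The terms with $n\ge1$ in Theorem \ref{thm:B} measure this defect.
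\end{remark}

\begin{remark}
The matrices used for Theorem \ref{thm:A}(b) have square determinant. For individual closed $c(T)$ we only locate the exponent between $1/4$ and $1/2$. The value $1/4$ would be an analogue of the Resnikoff--Salda\~na conjecture, and we do not prove it. Nor do we obtain an asymptotic formula when $c$ has holonomy of infinite order.
\end{remark}

\subsection{Ideas of proof}

We start from Christensen's transgression formula. It shows that each $X$ makes a bounded contribution to $\iota(T;s)$, which decays rapidly with the distance from its geodesic to a lift of $s$. Theorem \ref{thm:A}(a) then becomes a counting problem, which we reduce to the bound of Venkov and Pall for representations of binary forms by ternary forms.

The same formula joins $F(\tau;s)$ to $I(\tau;s)$ by a path of theta series $\Theta_t$, $1\le t<\infty$. For fixed $t$, the mean square of the coefficients follows from the equidistribution of closed horospheres. The main task is to let $t\to\infty$ uniformly in the horosphere. Along a hyperbolic geodesic, $t\partial_t\Theta_t$ is a product of a definite and an indefinite binary theta series. We show that the indefinite factor is bounded uniformly in $t$ and is small in $L^2$, while the definite factor has a moment of order greater than $2$. The uniform bound is proved by cutting a Schwartz function into translates under the Weil representation. Marklof and Welsh \cite{MW} used decompositions of this kind for theta sums over boxes.

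For Theorem \ref{thm:A}(b) we fix the first diagonal entry of $T$, so that $c(T)$ lies on a fixed union of surfaces. We show that it carries a net flux of order $\det(T)^{1/2}$ between cusps. This is related to the unary theta series found in \cite{BFIL}. We detect the flux with closed geodesics that spiral along the two sides of one of the surfaces.

\section{Geodesic linking numbers}

In this section we recall the analytic description of $\iota(T;s)$ from \cite{C1} and estimate its terms.

\subsection{Hyperbolic \texorpdfstring{$3$}{3}-folds}\label{sec:setup}

Let $(V,Q)$ be a rational quadratic space of signature $(3,1)$, with $(X,X)=2Q(X)$. Let $\cH$ be one sheet of $\{Q=-1\}\subset V_\R$, let $\Gamma\subset\SO(V)$ be a torsion-free arithmetic group preserving $\cH$, and put $M=\Gamma\backslash\cH$. Fix a $\Gamma$-invariant Schwartz--Bruhat function $\varphi_f$ on $V^2$, that is, a function supported on a lattice and periodic under a sublattice. The introduction concerns the indicator function of $L^2$.

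Let $s$ be a smooth $2$-chain in $M$ whose boundary $c$ is a sum of closed geodesics. Choose a lift $\sigma$ of $s$ to $\cH$, and a lift $\tilde c$ of $c$ consisting of geodesic segments. Implied constants may depend on all these data. The letters $\delta$ and $A$ denote small and large positive constants, which may change from line to line. We write $e(x)=e^{2\pi ix}$.

Let $\gamma\in\Gamma$ represent a component of $c$, with length $\ell$ and rotation angle $\vartheta_0$. Then $V_\R=V'\oplus U$, where $V'$ has signature $(1,1)$ and contains the axis of $\gamma$. The self-adjoint operator $\gamma+\gamma^{-1}$ acts on the two summands by the algebraic integers $2\cosh\ell$ and $2\cos\vartheta_0$. If these are rational, then $U$ is rational and a power of $\gamma$ fixes $U$ pointwise. That power is hyperbolic.

Otherwise they are conjugate in a real quadratic field $k$, and we call the component \emph{irrational}. In this case $V$ is a binary quadratic space over $k$ whose trace form is $Q$, and its two real completions are $V'$ and $U$. After replacing $s$ by a multiple, we may assume that each component of $c$ is hyperbolic or irrational.

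\subsection{The linking numbers}

For $X=(X_1,X_2)\in V_\R^2$ and $z\in\cH$ put
\[
Q(X)=\tfrac12((X_i,X_j))_{i,j},\qquad u_i=u(X_i,z)=(X_i,z),\qquad r^2=u_1^2+u_2^2.
\]
Then $|X|_z^2=2\tr Q(X)+r^2$ is a positive definite form in $X$. For linearly independent $X$, the zero set $c_X$ of $r$ is a geodesic if $Q(X)>0$, and is empty otherwise. Define
\[
\varphi^0(X)=e^{-\pi r^2}du_1\wedge du_2,\qquad \psi^0(X)=\tfrac12e^{-\pi r^2}(u_1du_2-u_2du_1).
\]
Both forms vanish on linearly dependent pairs, and
\begin{equation}\label{eq:trans}
t\,\partial_t\varphi^0(X\sqrt t)=d\psi^0(X\sqrt t).
\end{equation}
By \cite[Lemma 2.21 and Proposition 2.22]{C1}, the intersection number of $s$ with the cycle $c(T)$ weighted by $\varphi_f$ is
\begin{equation}\label{eq:limit}
\iota(T;s)=\lim_{t\to\infty}\sum_{Q(X)=T}\varphi_f(X)\int_\sigma\varphi^0(Xa\sqrt t)
\end{equation}
for any $a\in\GL_2^+(\R)$. The proof there allows irrational components as well (see also \cite{C2}). Indeed, these share no component with $c(T)$. Where they cross $c_X$, the map $(u_1,u_2)$ sends them onto a line through the origin, so that the crossing counts one half.

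For all but finitely many terms in \eqref{eq:limit} we have $r(Xa)\ge1$ on $\sigma$, and then $te^{-\pi tr^2}$ decreases for $t\ge1$. So the limit may be taken termwise whenever the individual limits exist. In particular it is zero unless $T>0$.

\begin{lemma}\label{lem:seg}
For $X\in V_\R^2$ and a geodesic segment $J$,
\[
\int_1^\infty\int_J|\psi^0(X\sqrt t)|\frac{dt}t\le\frac12\max_Je^{-\pi r^2}.
\]
\end{lemma}

\begin{proof}
Along $J$ we have $(u_1,u_2)=e^\xi\alpha+e^{-\xi}\beta$ with $\alpha,\beta\in\R^2$, where $\xi$ is arc length. If $\alpha$ and $\beta$ are dependent, the integrand is zero. Otherwise $\arg(u_1+iu_2)$ is monotone and varies by less than $\pi$. Integrating first in $t$ gives $\frac1{2\pi}\int_Je^{-\pi r^2}|d\arg(u_1+iu_2)|$.
\end{proof}

By \eqref{eq:trans} and Stokes' theorem we obtain the absolutely convergent formula
\begin{equation}\label{eq:iota}
\iota(T;s)=\sum_{Q(X)=T}\varphi_f(X)\Big(\int_\sigma\varphi^0(Xa)+\int_1^\infty\int_{\tilde c}\psi^0(Xa\sqrt t)\frac{dt}t\Big).
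\end{equation}

\subsection{An integral formula}

Fix a component of $c$, and write $X=X'+X''$ according to $V_\R=V'\oplus U$. Choose coordinates $X'=(x,y)$, with row vectors $x,y\in\R^2$, such that $2Q(X')=\tp xx-\tp yy$. Translation along the axis is
\[
h_\xi(x,y)=(x\cosh\xi-y\sinh\xi,\ y\cosh\xi-x\sinh\xi).
\]
On the axis $(u_1,u_2)=\pm\sqrt2(y\cosh\xi-x\sinh\xi)$. Hence, up to an orientation sign, $\psi^0(X\sqrt t)e^{-2\pi\tr Q(X)}$ restricts there to $\phi_t(h_\xi X')\phi_U(X'')\,d\xi$, where
\begin{equation}\label{eq:phit}
\phi_t(x,y)=t\det(x,y)e^{-\pi|x|^2-\pi(2t-1)|y|^2},\qquad\phi_U(X'')=e^{-2\pi\tr Q(X'')}.
\end{equation}
Put $\alpha=(x-y)/\sqrt2$, $\beta=(x+y)/\sqrt2$, $\Delta=|\alpha||\beta|$ and $d=\det(x,y)=\det(\alpha,\beta)$.

\begin{lemma}\label{lem:W}
Let $W_t(X')=\int_\R\phi_t(h_\xi X')\,d\xi$. Then $W_t=0$ when $d=0$, and for $t\ge1$
\[
W_t(X')^2\ll e^{-\pi\Delta-2\pi\sqrt t\,|d|}.
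\]
\end{lemma}

\begin{proof}
Let $d\neq0$. Since $h_\xi$ scales $\alpha$ and $\beta$ by $e^{\pm\xi}$, we find, as in \cite[Proposition 2.30]{C1}, that
\[
W_t=t\,d\,e^{2\pi(t-1)\alpha\cdot\beta}K_0(2\pi t\Delta).
\]
We have $K_0(x)\le(\pi/2x)^{1/2}e^{-x}$. Also $\Delta^2=(\alpha\cdot\beta)^2+d^2$, so $\Delta-\alpha\cdot\beta\ge d^2/2\Delta$ and $d^2/\Delta\le\Delta$. Therefore
\[
W_t^2\ll\frac{td^2}{\Delta}e^{-2\pi\Delta-2\pi td^2/\Delta}\ll e^{-2\pi\Delta-\pi td^2/\Delta}.
\]
Finally $\Delta+td^2/\Delta\ge2\sqrt t\,|d|$.
\end{proof}

The set $\mathcal F=\{1\le|\alpha|/|\beta|<e^{2\ell}\}$ is a fundamental domain for $h_\ell$ on $\{d\ne0\}$. On it we have $\Delta\asymp|x|^2+|y|^2$.

\section{Modular generating series}

\subsection{Theta series}\label{sec:theta}

Let $W$ be a quadratic space of even dimension over $k$, where $k$ is $\Q$ or a real quadratic field. The Weil representation $\omega$ of $\Sp_4(k\otimes\R)$ on Schwartz functions on $W_\R^2$ commutes with the orthogonal group and is compatible with orthogonal sums. At each real place
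\[
\omega(n(b)m(a))\phi(X)=(\det a)^{\dim W/2}e(\tr bQ(X))\phi(Xa),
\]
where $n(b)=\left(\begin{smallmatrix}1&b\\&1\end{smallmatrix}\right)$, $m(a)=\diag(a,\tp a^{-1})$ and $\det a>0$. We write $v=a\,\tp a$, $\tau=b+iv$ and $g_\tau=n(b)m(a)$. Put
\[
\theta(g,\varphi_f,\phi)=\sum_{X\in W^2}\varphi_f(X)(\omega(g)\phi)(X).
\]
By \cite{Weil}, for $\mu\in\Sp_4(k)$ we have $\theta(\mu g,\varphi_f,\phi)=\theta(g,\varphi_f^\mu,\phi)$. Here $\varphi_f\mapsto\varphi_f^\mu$ commutes with $\mathrm O(W)$, and a congruence subgroup fixes $\varphi_f$.

By reduction theory \cite[\S15]{Borel}, modulo this subgroup every $g$ has the form $\mu\,m(\diag(a_1,a_2))g_0$. Here $1\le a_1\le a_2$ are real, $\mu$ lies in a finite subset of $\Sp_4(k)$, and $g_0$ lies in a compact set. For $k=\Q$ one can take $\mu\in\Sp_4(\Z)$. Then
\begin{equation}\label{eq:red}
\theta(g,\varphi_f,\phi)=(a_1a_2)^{\frac12\dim_\Q W}\sum_X\varphi_f^\mu(X)(\omega(g_0)\phi)(a_1X_1,a_2X_2).
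\end{equation}
Two facts follow at once.
\begin{enumerate}[label=(R\arabic*)]
\item The terms of \eqref{eq:red} with $X_2\ne0$ contribute at most a fixed Schwartz seminorm of $\phi$.
\item If $k=\Q$ and $\dim W=2$, then $\theta(g,\varphi_f,\phi)\ll\hgt(g)$, where
$\hgt(g)=\max_{\mu\in\Sp_4(\Z)}\det\Im(\mu g\cdot i)^{1/2}$.
\end{enumerate}

Now take $W=V$. For $t\ge1$ let $\varphi_t(X)=\varphi^0(X\sqrt t)e^{-2\pi\tr Q(X)}$, and define $\psi_t$ in the same way from $\psi^0$. With $L_n$ the Laguerre polynomials, put
\[
\Theta_t(g)=\int_s\theta(g,\varphi_f,\varphi_t),\quad
\Omega_t(g)=\int_c\theta(g,\varphi_f,\psi_t),\quad
F_n(g)=\int_s\theta\big(g,\varphi_f,L_n(\pi r^2)\varphi_1\big).
\]
These are functions on $\Gamma(N)\backslash\Sp_4(\R)$ for some $N$, and $t\partial_t\Theta_t=\Omega_t$. We write $\nm\cdot$ for the $L^2$-norm of the invariant probability measure on this quotient. The function $\det(v)^{-1}F_0(g_\tau)$ is the completed series of \cite{C1}.

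\begin{lemma}\label{lem:theta}
\begin{enumerate}[label=(\alph*),font=\upshape]
\item $\Theta_t$ and each of its left-invariant derivatives is $O(t^A)$, uniformly on $\Sp_4(\R)$.
\item The $F_n$ are bounded and pairwise orthogonal, and $\Theta_t=\sum_n(1-1/t)^nF_n$ with uniform convergence.
\item As $t\to\infty$, $\Theta_t(g_\tau)$ tends to $\Theta_\infty(g_\tau):=\det(v)I(\tau;s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $z\in\cH$ and a plane in $T_z\cH$. Choose coordinates $X=(x_1,x_2,x_3,y)$ with $2Q(X)=\sum\tp x_ix_i-\tp yy$, such that the first two axes span the plane and the last passes through $z$. Then $r^2=2|y|^2$, and on this plane $\varphi_t$ is a constant multiple of
\[
\det(x_1,x_2)e^{-\pi(|x_1|^2+|x_2|^2)}\cdot e^{-\pi|x_3|^2}\cdot t\,e^{-\pi(2t-1)|y|^2}.
\]
The first factor is an eigenfunction of the maximal compact subgroup $\mathrm U(2)$. By the Iwasawa decomposition, all its translates under $\omega$ are divisible by $\det(x_1,x_2)$. So all translates of $\varphi_t$, of $L_n(\pi r^2)\varphi_1$, and of their derivatives under $\omega$ vanish when $X_2=0$. Hence (R1) bounds the corresponding theta series by Schwartz seminorms, uniformly on the compact chain $\sigma$. This gives (a).

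The generating function of the Laguerre polynomials gives
\[
te^{-\pi(t-1)r^2}=\sum_n(1-1/t)^nL_n(\pi r^2).
\]
The function $L_n(2\pi|y|^2)e^{-\pi|y|^2}$ is a Hermite function of degree $2n$, and its Schwartz seminorms grow polynomially in $n$. This proves the expansion in (b). It also shows that the centre of $\mathrm U(2)$ acts on the different $F_n$ by distinct characters, which gives the orthogonality.

For (c), note that
\[
\Theta_t(g_\tau)=\det(v)\sum_X\varphi_f(X)e(\tr Q(X)\tau)\int_\sigma\varphi^0(Xa\sqrt t).
\]
Use \eqref{eq:trans} to rewrite this as in \eqref{eq:iota}. By Lemma \ref{lem:seg} the terms are then $O(e^{-\delta|Xa|_z^2})$ for a fixed $z$, uniformly in $t$. So we may pass to the limit.
\end{proof}

\subsection{Main theorems}

Let $\Lambda\subset\SL_2(\Z)$ be a subgroup of finite index with $\varphi_f(X\mu)=\varphi_f(X)$ for $\mu\in\Lambda$. Then $\iota(T;s)$ depends only on the $\Lambda$-class of $T$. Put
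\[
S(Y)=\frac1{[\SL_2(\Z):\Lambda]}\sum_{\substack{T\bmod\Lambda\\0<\det T\le Y}}\frac{|\iota(T;s)|^2}{|\Lambda_T|},
\]
where $\Lambda_T$ is the stabilizer of $T$. This does not depend on the choice of $\Lambda$. The next three theorems contain Theorems \ref{thm:A}(a) and \ref{thm:B}.

\begin{theorem}\label{thm:point}
For every $\varepsilon>0$ we have $|\iota(T;s)|\ll\det(T)^{1/2+\varepsilon}$.
\end{theorem}

\begin{theorem}\label{thm:mean}
Suppose that the components of $c$ are hyperbolic. Then the number
\[
C=\frac{128\pi^4}3\sum_{n\ge0}\nm{F_n}^2
\]
is finite, and $S(Y)=CY^2+O(Y^{2-\delta})$. Moreover $C>0$ unless $I(\tau;s)=0$.
\end{theorem}

\begin{theorem}\label{thm:lox}
For arbitrary $c$ and $Y\ge2$ we have $S(Y)\ll Y^2(\log Y)^2$.
\end{theorem}

Let $d(V)$ be the discriminant of $V$. The cycle $c(T)$ is closed when $-d(V)\det T$ is not a square \cite[\S3.1]{C1}.

\begin{corollary}\label{cor:closed}
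Suppose that the components of $c$ are hyperbolic, and that $\iota(T_0;s)\ne0$ for one $T_0$ with $-d(V)\det T_0$ not a square. Then the part of $S(Y)$ where $-d(V)\det T$ is not a square is $\asymp Y^2$ for large $Y$.
\end{corollary}

\begin{proof}
Choose a prime $p$ such that $-d(V)\det T_0$ is not a square in $\Q_p$. This remains true on a compact open neighbourhood $\mathcal U$ of $T_0$ in $\Sym_2(\Q_p)$. Apply Theorem \ref{thm:mean} to $\varphi_f(X)1_{\mathcal U}(Q(X))$ for the lower bound, and to $\varphi_f$ for the upper bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm:point}}

We use the following theorem of Venkov and Pall, in the form given in \cite[Proposition 3.4]{ELMV}. Fix a positive definite integral ternary form. It represents a positive definite integral binary form $[p_1,p_0,p_2]$ in
\begin{equation}\label{eq:pall}
\ll f\max(|p_1|,|p_0|,|p_2|)^\varepsilon
\end{equation}
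ways, where $f^2$ is the largest square dividing $\gcd(p_1,p_0,p_2)$.

Choose a negative vector $e_0\in V$, and let $z_0\in\cH$ lie on $\R e_0$. After multiplying all $X$ by a fixed integer, we may assume that $\varphi_f$ is supported on $(L_0\oplus\Z e_0)^2$. Here $L_0\subset e_0^\perp$ is a lattice on which $Q$ is integral, and $n=-Q(e_0)$ is an integer. Write $X=Z+e_0x$ with $Z\in L_0^2$ and $x=(x_1,x_2)\in\Z^2$. If $Q(X)=T$, then $Q(Z)=T+n\,\tp xx$.

Take $a=T^{-1/2}$ in \eqref{eq:iota}. Then $|Xa|_z^2=4+r(Xa,z)^2$, and the norms $|\cdot|_z$ are uniformly equivalent for $z$ in a compact set. Also $r(Xa,z_0)^2=4n\,xT^{-1}\,\tp x$. So Lemma \ref{lem:seg} gives
\[
|\iota(T;s)|\ll\sum_{\substack{X\in(L_0\oplus\Z e_0)^2\\Q(X)=T}}\exp(-\delta\,xT^{-1}\,\tp x).
\]
It suffices to show, for $B\ge1$, that this sum has $\ll(B^2\sqrt{\det T})^{1+\varepsilon}$ terms with $xT^{-1}\,\tp x\le B^2$.

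This count is invariant under $\GL_2(\Z)$. So we may take $T=\left(\begin{smallmatrix}t_1&t_0\\t_0&t_2\end{smallmatrix}\right)$ reduced, and then $t_1t_2\ll\det T$. By Cauchy--Schwarz, $|x_i|\le B\sqrt{t_i}$. By \eqref{eq:pall}, each $x$ allows $\ll f(B^2\det T)^\varepsilon$ choices of $Z$, for an integer $f$ satisfying
\[
t_1\equiv-nx_1^2,\qquad2t_0\equiv-2nx_1x_2,\qquad t_2\equiv-nx_2^2\pmod{f^2}.
\]
These congruences imply $f^2\mid4\det T$, so only $O(\det(T)^\varepsilon)$ values of $f$ occur. Also $f^2\le t_2+nx_2^2$, so $f\ll B\sqrt{t_2}$.

If $x_2$ and $x_2'$ both solve the last congruence and $p^j\,\|\,f$, then $x_2'\equiv\pm x_2$ modulo $p^j/\gcd(p^j,n)$. Hence $x_2$ lies in $O(f^\varepsilon)$ classes modulo $f$. A given $f$ therefore occurs for $\ll f^{\varepsilon-1}B^2\sqrt{t_1t_2}$ vectors $x$. The factors $f$ and $f^{-1}$ cancel, and the theorem follows.\qed

\subsection{Estimates in signature \texorpdfstring{$(1,1)$}{(1,1)}}

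Fix a component of $c$, with $\gamma$, $\ell$, $V'$ and $U$ as before. We attach to it a function $\vartheta(g,\phi)$, for Schwartz functions $\phi$ on $V'^2$.

In the hyperbolic case, $W=V\cap V'$ is an anisotropic rational plane. Write $\varphi_f$ as a finite sum of products $\varphi_f'\otimes\varphi_f''$, and replace $\gamma$ by a power fixing each $\varphi_f'$. Put
\[
\vartheta(g,\phi)=\int_0^\ell\theta(g,\varphi_f',\phi\circ h_\xi)\,d\xi,\qquad g\in\Sp_4(\R).
\]
By \eqref{eq:phit}, the component contributes to $\Omega_t(g)$ a finite linear combination of products
\begin{equation}\label{eq:prod}
\theta(g,\varphi_f'',\phi_U)\,\vartheta(g,\phi_t).
\end{equation}

In the irrational case, let $W$ be $V$ regarded as an anisotropic plane over $k$, and put
\[
\vartheta(g,\phi)=\int_0^\ell\theta\big(g,\varphi_f,(\phi\circ h_\xi)\otimes\phi_U\big)\,d\xi,\qquad g\in\Sp_4(\R)^2.
\]
The component then contributes $\pm\vartheta((g,g),\phi_t)$ to $\Omega_t(g)$.

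Call $\phi$ \emph{odd} if $\phi(-x,y)=\phi(x,-y)=-\phi(x,y)$. This property is preserved by $\omega$. In both cases, for odd $\phi$ the integral unfolds to a sum over the $\gamma$-orbits of nonzero $X\in W^2$. Here $\phi$ enters only through the integrals $\int_\R(\omega(g)\phi)(h_\xi X')\,d\xi$. In the irrational case we use that all translates of $\phi_U$ under $\omega$ are invariant under $\mathrm O(U)$.

\begin{proposition}\label{prp:sup}
In both cases $\vartheta(g,\phi_t)\ll1$, uniformly in $g$ and $t\ge1$.
\end{proposition}

\begin{proof}
Put $\mathcal N(\phi)=\sup_g|\vartheta(g,\phi)|$. We first show that on odd functions $\mathcal N$ is bounded by a Schwartz seminorm. Insert \eqref{eq:red} and consider a term with $X_2=0$. The term $X=0$ vanishes. If $X_1\ne0$, then $Q(X_1')\neq0$ because $W$ is anisotropic. So some $h_\xi X'$ has $x=0$ or $y=0$, and is fixed by a coordinate reflection. That reflection conjugates $h_\xi$ to $h_{-\xi}$, so the orbital integral of an odd function vanishes. The claim now follows from (R1).

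The unfolded expression and right translation by $m(a)$ give
\begin{equation}\label{eq:scale}
\vartheta(g,\phi\circ h_\xi)=\vartheta(g,\phi),\qquad\mathcal N(\phi)=\det(a)\,\mathcal N(\phi(\,\cdot\,a))\quad(a\in\GL_2^+(\R)).
\end{equation}
Average $\phi_t\circ h_\xi$ against $\chi(\kappa)\,d\kappa$, where $\kappa=\tanh\xi$ and $\chi$ is an even bump function of mass one supported in $[-\frac12,\frac12]$. Then scale by $t^{-1/2}$. This gives $\mathcal N(\phi_t)=t^{-1}\mathcal N(\Psi)$ for the odd function
\[
\Psi(x,y)=\det(x,y)\int\chi(\kappa)e^{-\pi E}d\kappa,\qquad
E=\frac{t^{-1}|x-\kappa y|^2+(2-t^{-1})|y-\kappa x|^2}{1-\kappa^2}.
\]
We must show that $\mathcal N(\Psi)\ll t$.

Take a smooth partition of unity in $x$, by even functions, of the following shape. One function $\rho_0$ has compact support. For each $j\ge1$ there are $2^{j+2}$ functions $\rho$, each supported where $|x|\asymp2^j$ and the line $\R x$ lies in an arc of length $O(2^{-j})$. The functions $\rho_0\Psi$ form a bounded family in Schwartz space, so $\mathcal N(\rho_0\Psi)\ll1$.

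Consider a function $\rho$ of level $j$. As $\Psi$ is invariant under rotations, we may assume that its arc is centred on the first axis. Let $a_j=\diag(2^j,1)$. We choose the partition so that the functions $\rho(xa_j)$ have uniformly bounded derivatives and are supported where $|x_1|\asymp1$ and $|x_2|\ll1$. Substituting $\kappa=(y_1+2^{-j}\zeta)/x_1$ gives
\[
(\rho\Psi)(xa_j,ya_j)=\rho(xa_j)\frac{\det(x,y)}{|x_1|}\int\chi(\kappa)e^{-\pi E_j}d\zeta,
\]
where
\begin{multline*}
(1-\kappa^2)E_j=t^{-1}\big(2^j(1-\kappa^2)x_1+\kappa\zeta\big)^2+t^{-1}(x_2-\kappa y_2)^2\\
+(2-t^{-1})\big(\zeta^2+(y_2-\kappa x_2)^2\big).
\end{multline*}
On the support we have $|\kappa|\le\frac12$ and $|y_1|\ll1+|\zeta|$. It follows that
\[
E_j\ge\delta(4^j/t+\zeta^2+|y|^2)-O(1).
\]
For fixed $\zeta$, the derivatives of $\kappa$ and $E_j$ in $(x,y)$ are polynomially bounded in $4^j/t$, $|\zeta|$ and $|y|$. So every Schwartz seminorm of the odd function $(\rho\Psi)(\,\cdot\,a_j)$ is $O(e^{-\delta4^j/t})$. By \eqref{eq:scale} we get $\mathcal N(\rho\Psi)\ll2^je^{-\delta4^j/t}$. Summing over the partition,
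\[
\mathcal N(\Psi)\ll1+\sum_{j\ge1}4^je^{-\delta4^j/t}\ll t.\qedhere
\]
\end{proof}

For $0<\lambda\le1$ let $\nu_\lambda$ be the law of $n(b)m(a)$, where $a=\sqrt\lambda\,a_0$. Here $b$ is uniformly distributed modulo $N\Sym_2(\Z)$, and $a_0$ is uniformly distributed in $\SL_2(\R)$ modulo the principal congruence subgroup of level $N$. We may enlarge $N$ freely. Write $\nm\cdot_\lambda$ for the norm of $L^2(\nu_\lambda)$.

Let $v_1\le v_2$ be the successive minima of $v=a\,\tp a$. Then $\det v=\lambda^2\le v_1v_2\le\frac43\lambda^2$.

\begin{proposition}\label{prp:L2}
In the hyperbolic case $\int|\vartheta(g,\phi_t)|^2(1+v_2)^4d\nu_\lambda\ll t^{-1/2}$, uniformly in $\lambda$.
\end{proposition}

\begin{proof}
Identify $W$ with a real quadratic field, so that $Q$ is a multiple of the norm and $\varphi_f'$ is supported on pairs in the ring of integers $\mathcal O$. Then $\gamma$ acts by a unit, and
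\[
\vartheta(n(b)m(a),\phi_t)=\lambda\sum_{X\bmod\gamma}\varphi_f'(X)W_t(Xa)e(\tr bQ(X)).
\]
Only linearly independent $X$ contribute. For these, let $k(X)$ be the index of $\Z X_1+\Z X_2$ in $\mathcal O$, and let $\rho(X)$ be the number of ideals containing $X_1$ and $X_2$.

If $Z\in\mathcal O^2$ and $Q(Z)=Q(X)$, then $Z$ or its conjugate equals $\epsilon X$ for some $\epsilon$ of norm one. The denominator ideal of $\epsilon$ contains $X_1$ and $X_2$, and it determines $\epsilon$ up to a unit. So there are $O(\rho(X))$ such $Z$ modulo $\gamma$. A lattice of rank two has $O(K^2)$ sublattices of index at most $K$. Hence
\begin{equation}\label{eq:rho}
\sum_{\substack{X\bmod\SL_2(\Z)\\k(X)\le K}}\rho(X)\ll\sum_{\mathfrak a}\Big(\frac K{\mathrm N\mathfrak a}\Big)^2\ll K^2.
\end{equation}

Next we note that $v_2\ll\Delta(Xa)$. To see this, take $v$ reduced. Then
\[
\Delta(Xa)^2=(\alpha v\,\tp\alpha)(\beta v\,\tp\beta)\gg v_2^2\alpha_2^2\beta_2^2=v_2^2Q(X_2)^2\gg v_2^2,
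\]
since $X_2\ne0$ and $W$ is anisotropic.

Now apply Parseval's identity in $b$, Cauchy--Schwarz and Lemma \ref{lem:W}. Choose representatives with $Xa\in\mathcal F$ and unfold the integral over $a_0$. With $d_X=|d(Xa)|\asymp\lambda k(X)$, the integral in the proposition is
\[
\ll\lambda^2\sum_{X\bmod\SL_2(\Z)}\rho(X)e^{-2\pi\sqrt t\,d_X}\int_{\SL_2(\R)}e^{-\delta d_X\nm{a_0}^2}da_0.
\]
The set $\nm{a_0}^2\le B$ has Haar measure $O(B)$, so the last integral is $O(1/d_X)$. By \eqref{eq:rho} the total is
\[
\ll\lambda\sum_X\frac{\rho(X)}{k(X)}e^{-\delta\sqrt t\,\lambda k(X)}\ll t^{-1/2}.\qedhere
\]
\end{proof}

\subsection{Closed horospheres}

For fixed $a_0$, moment bounds like the next one appear in \cite{GMO}. We need to allow $a_0$ to go into the cusp.

\begin{lemma}\label{lem:height}
Uniformly in $\lambda\le1$, we have $\int\hgt(g)^{5/2}(1+v_2)^{-1}d\nu_\lambda\ll1$.
\end{lemma}

\begin{proof}
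Fix a reduced $v$ and let $H\ge2$. If $\hgt(g_\tau)>H$, then $|\det(C\tau+D)|<\lambda/H$ for the bottom blocks $(C,D)$ of an element of $\Sp_4(\Z)$, and $C\ne0$. We bound the measure of such $b$ modulo $\Sym_2(\Z)$.

Suppose that $q=|\det C|\ne0$. The matrix $qC^{-1}D$ is integral and symmetric, and its determinant is divisible by $q$. So modulo one, the number of possible $C^{-1}D$ is at most
\[
\#\{(p_1,p_0,p_2)\bmod q:p_1p_2\equiv p_0^2\}\le\sum_{f\mid q}\frac qf\cdot f\cdot\frac q{\sqrt f}=q^2\sum_{f\mid q}f^{-1/2}.
\]
Here we sorted the solutions by $f=\gcd(p_1,q)$. Put $b+C^{-1}D=aw\,\tp a$, a substitution with Jacobian $\lambda^3$. The condition becomes $|\det(w+i)|<B:=(q\lambda H)^{-1}$, which forces $B>1$. In terms of the eigenvalues of $w$ the measure is $|w_1-w_2|\,dw_1dw_2$, so this set has volume $O(B^2)$. Summing over $q\le1/\lambda H$ gives a total measure $O(H^{-3})$.

If $C$ has rank one, then $|\det(C\tau+D)|=|p\,x\tau\,\tp x+p'|$ with integers $p\ge1$ and $p'$ and a primitive $x\in\Z^2$. The condition forces $p\,xv\,\tp x<\lambda/H$. As $v_2\ge\lambda$, we must have $x=(\pm1,0)$ and $p<\lambda/Hv_1$. Each $p$ gives a set of measure at most $2\lambda/H$. So this case contributes $O(v_2H^{-2})$, and only when $H<v_2/\lambda$.

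Integrating over $H$, we find $\int\hgt^{5/2}db\ll1+v_2(v_2/\lambda)^{1/2}$. Finally, $v_2/\lambda$ is comparable to the height of $a_0$ on the modular surface, and the square root of that height is integrable.
\end{proof}

\begin{lemma}\label{lem:equi}
There are $j$ and $\delta>0$ such that, for smooth $\Psi$ on $\Gamma(N)\backslash\Sp_4(\R)$,
\[
\int\Psi\,d\nu_\lambda=\int\Psi\,dg+O(\lambda^\delta\nm\Psi_{C^j}).
\]
\end{lemma}

\begin{proof}
This is Margulis' thickening argument; see \cite[\S2.4]{KM}. Exponential mixing, as stated there, gives
\[
\int\Psi_1(g)\Psi(gm(\sqrt\lambda))\,dg=\int\Psi_1\int\Psi+O(\lambda^\delta\nm{\Psi_1}_{C^j}\nm\Psi_{C^j}).
\]
Let $\Psi_1$ be the compact orbit $\{n(b)\}$, smoothed over a ball of radius $\eta$ in the opposite parabolic subgroup. Conjugation by $m(\sqrt\lambda)$ does not expand that ball. So the left side differs from the average of $\Psi(n(b)m(\sqrt\lambda))$ by $O(\eta\nm\Psi_{C^1})$, while $\nm{\Psi_1}_{C^j}\ll\eta^{-A}$. Taking $\eta$ to be a small power of $\lambda$ settles the case $a_0=1$.

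Applying this to $\Psi(\,\cdot\,m(a_0))$ costs a factor $\nm{a_0}^A$. In a fundamental domain, the set where $\nm{a_0}>B$ has measure $O(B^{-2})$, and there we use the trivial bound. Take $B$ to be a small power of $1/\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mean}}

By H\"older's inequality,
\[
\int\hgt^2|\vartheta(g,\phi_t)|^2d\nu_\lambda\le
\Big(\int\frac{\hgt^{5/2}}{1+v_2}d\nu_\lambda\Big)^{4/5}
\Big(\int|\vartheta(g,\phi_t)|^{10}(1+v_2)^4d\nu_\lambda\Big)^{1/5}.
\]
This is $O(t^{-1/10})$ by Lemma \ref{lem:height} and Propositions \ref{prp:sup} and \ref{prp:L2}. With \eqref{eq:prod} and (R2) it gives $\nm{\Omega_t}_\lambda\ll t^{-1/20}$. Integrating against $dt/t$, we obtain the key estimate
\begin{equation}\label{eq:key}
\nm{\Theta_t-\Theta_R}_\lambda\ll R^{-1/20}\qquad(1\le R\le t\le\infty,\ 0<\lambda\le1).
\end{equation}

For finite $t$, Lemmas \ref{lem:theta} and \ref{lem:equi} give
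\[
\lim_{\lambda\to0}\nm{\Theta_t}_\lambda^2=\nm{\Theta_t}^2=\sum_n(1-1/t)^{2n}\nm{F_n}^2.
\]
By \eqref{eq:key} this is bounded in $t$, so $C$ is finite. Moreover $\nm{\Theta_\infty}_\lambda^2\to\sum_n\nm{F_n}^2$ as $\lambda\to0$. If $C=0$, then every $\Theta_t$ vanishes, and so does $I(\tau;s)$ by Lemma \ref{lem:theta}(c).

Give $\SL_2(\R)$ the product of hyperbolic area and the probability measure on $\SO(2)$. Then $\SL_2(\Z)$ has covolume $\pi/6$. For $D=\det T$ we have
\[
\int_{\SL_2(\R)}e^{-4\pi\lambda\tr(\tp a_0Ta_0)}da_0=\frac{e^{-8\pi\lambda\sqrt D}}{4\lambda\sqrt D}.
\]
So Parseval's identity and unfolding give
\begin{equation}\label{eq:RS}
\nm{\Theta_\infty}_\lambda^2=\frac{3\lambda^3}{2\pi}\int_0^\infty\frac{e^{-8\pi\lambda\sqrt D}}{\sqrt D}\,dS(D).
\end{equation}
Since $S$ is nondecreasing, Karamata's Tauberian theorem and partial summation now yield $S(Y)\sim CY^2$.

It remains to obtain the power saving. Let $0<\eta<\frac14$. Let $h$ be smooth with $0\le h\le1$ and $h^{(j)}\ll\eta^{-j}$. Suppose that $h$ majorizes or minorizes $1_{(1,2]}$, and equals it outside the $\eta$-neighbourhood of $\{1,2\}$. Fix a bump function $w_0$ on positive matrices of determinant one, with $\int w_0(\tp a_0a_0)^2da_0=\pi/6$. Put
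\[
w(T)=h(\det T)\,w_0(T/\sqrt{\det T})\,e^{2\pi\tr T}=\int\widehat w(b)e(\tr bT)\,db,
\]
where $w(T)=0$ unless $T>0$.

Define $\Psi^w(g)=\int\Psi(gn(b))\widehat w(b)\,db$. This multiplies the $T$th Fourier coefficient of $\Psi(n(b)m(a))$ by $w(\tp aTa)$. Hence $\nm{\Psi^w}_\lambda\ll\nm\Psi_\lambda$ uniformly in $\eta$, and \eqref{eq:key} holds for $\Theta_t^w$. Unfolding as before gives
\[
\nm{\Theta_\infty^w}_\lambda^2=\lambda^4\int h(\lambda^2D)^2\,dS(D).
\]
The moments of $\widehat w$ are $O(\eta^{-A})$, so $\nm{\Theta_R^w}_{C^j}\ll(R/\eta)^A$. Letting $\lambda\to0$ in \eqref{eq:key} shows that $\nm{\Theta_R^w}^2=C_w+O(R^{-1/20})$ for a constant $C_w$. Thus by \eqref{eq:key} and Lemma \ref{lem:equi},
\[
\lambda^4\int h(\lambda^2D)^2\,dS(D)=C_w+O\big(R^{-1/20}+(R/\eta)^A\lambda^\delta\big).
\]
Comparison with $S(Y)\sim CY^2$ shows that $C_w=C\int h(D)^2\,2D\,dD=3C+O(\eta)$. Take $\lambda=Y^{-1/2}$, and let $R=1/\eta$ be a small power of $Y$. Then $S(2Y)-S(Y)=3CY^2+O(Y^{2-\delta})$. A dyadic summation completes the proof.\qed

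\subsection{Proof of Theorem \ref{thm:lox}}

By \eqref{eq:RS} with $\lambda=Y^{-1/2}$, it suffices to show that $\nm{\Theta_\infty}_\lambda\ll\log(2/\lambda)$. The function $\Theta_1$ is bounded, and the hyperbolic components contribute $O(1)$ as above.

For an irrational component and $g=n(b)m(a)$, unfolding gives
\[
|\vartheta((g,g),\phi_t)|\ll\lambda^2\sum_{X\bmod\gamma}|\varphi_f(X)|\,|W_t(X'a)|\,\phi_U(X''a).
\]
Only pairs that are independent over $k$ contribute. For these, $\det X'\det X''$ is a fixed multiple of the norm of a nonzero element of a fixed fractional ideal. Hence $|\det(X'a)\det(X''a)|\gg\lambda^2$.

Choose representatives with $X'a\in\mathcal F$, and fix $z\in\cH$. By Lemma \ref{lem:W} each term is
\[
\ll\exp\big(-\delta|Xa|_z^2-\delta|\det(X''a)|-\pi\sqrt t\,|\det(X'a)|\big)\ll e^{-\delta|Xa|_z^2}e^{-\delta t^{1/4}\lambda}.
\]
We may take $v$ reduced. Since $X_2\ne0$, the sum of $e^{-\delta|Xa|_z^2}$ is $\ll(1+v_1^{-2})v_2^{-2}\ll\lambda^{-4}$. Together with Proposition \ref{prp:sup}, this gives
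\[
\vartheta((g,g),\phi_t)\ll\min\big(1,\lambda^{-2}e^{-\delta t^{1/4}\lambda}\big).
\]
The integral of this against $dt/t$ over $[1,\infty)$ is $O(\log(2/\lambda))$.\qed

\section{Example}

In this section we prove Theorem \ref{thm:A}(b). We write vectors of $L$ as $(A,B,C)\in\Z\times\Z[i]\times\Z$. In upper half-space coordinates,
\[
Q=|B|^2-AC,\qquad u(X,x+jy)=y^{-1}\big(A(|x|^2+y^2)+Bx+\overline{Bx}+C\big).
\]
Throughout, $m$ runs over the positive integers congruent to $2$ modulo $5$, and
\[
T_m=\begin{pmatrix}5&1\\1&(m^2+1)/5\end{pmatrix},\qquad\det T_m=m^2.
\]
We shall find $s$ such that $N^{-2}\sum_{m\le N}\iota(T_m;s)$ has a nonzero limit. This implies the theorem.

\subsection{Flux in a plane}

Let $X_1\in L$ with $Q(X_1)=5$, and let $\Pi(X_1)\subset\cH$ be the plane orthogonal to $X_1$. For $z,z'\in\Pi(X_1)$ put
\[
J_N(z,z')=\frac1{2N^2}\sum_{m\le N}\ \sum_{\substack{X_2\in L\\Q(X)=T_m}}\big(\sgn u(X_2,z')-\sgn u(X_2,z)\big).
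\]
Up to the factor $N^{-2}$, this is a signed count of the geodesics $c_X$ that cross the segment $[z,z']$. Let $E=(0,2+i,0)$, which has $Q(E)=5$.

\begin{lemma}\label{lem:flux}
There is a locally Lipschitz function $h_{X_1}$ on $\Pi(X_1)$ such that $J_N(z,z')\to h_{X_1}(z')-h_{X_1}(z)$ as $N\to\infty$.
\end{lemma}

\begin{proof}
The space $(X_1^\perp,5Q)$ is isometric to the space of rational binary quadratic forms with the discriminant. This is clear for $X_1=E$, and follows in general from Witt's theorem. The projection $Z=X_2-X_1/5$ has discriminant $m^2$.

Fix a positive integer $e_0$ making all $e_0Z$ integral. Then $e_0Z=kpq$, where $k\ge1$ and $p,q$ are primitive integral linear forms with $k\det(p,q)=e_0m$. The pair $(p,q)$ is unique up to a common sign. The conditions $X_2\in L$ and $m\equiv2\pmod 5$ are periodic in $(k,p,q)$.

A point $z$ determines an inner product $\langle\ ,\ \rangle_z$ of determinant one on linear forms, and $u(X_2,z)$ is a fixed nonzero multiple of $k\langle p,q\rangle_z$. Put
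\[
f(p,q)=\tfrac12\big(\sgn\langle p,q\rangle_{z'}-\sgn\langle p,q\rangle_z\big).
\]
Remove primitivity by M\"obius inversion, and expand the periodic condition in characters. It then suffices to show, for $\alpha,\beta\in\Q^2/\Z^2$ and for $z,z'$ in a compact set, that
\begin{equation}\label{eq:hyp}
\lim_{N\to\infty}N^{-2}\sum_{0<\det(p,q)\le N}e(\alpha\cdot p+\beta\cdot q)f(p,q)
\end{equation}
exists and is $O(\dist(z,z'))$. Indeed, only finitely many characters occur, with bounded coefficients. The sum over $k$ and the M\"obius variables $d_1,d_2$ is dominated by $\sum(kd_1d_2)^{-2}$. The limit of $J_N$ is additive in $(z,z')$, so it has the stated form.

The substitution $(p,q)\mapsto(q,-p)$ preserves the determinant and changes the sign of $f$. So the sum vanishes when $\alpha=\beta=0$. In the other cases, the same substitution lets us treat the range $|q|<|p|$ like the range $|p|\le|q|$, and we consider only the latter.

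On the support of $f$, the forms $p$ and $q$ are orthogonal at some point of $[z,z']$. Hence $|p||q|\ll N$ and $|p|\ll\sqrt N$. For fixed $p$, the sum over $q$ is a combination of character sums over boundedly many convex sets of diameter $O(N/|p|)$. Up to an error $O(N/|p|)$, it is zero if $\beta\ne0$ and equals the corresponding integral if $\beta=0$. These errors add up to $O(N^{3/2})$.

We are left with $\beta=0$ and $\alpha\ne0$, and with the expression
\[
N^{-1}\sum_{p\ne0}e(\alpha\cdot p)G(p/\sqrt N),\qquad G(p)=\int_{\substack{|q|\ge|p|\\0<\det(p,q)\le1}}f(p,q)\,dq.
\]
The function $G$ vanishes for large $p$. Choose $p^*$ with $\det(p,p^*)=1$. Without the restriction $|q|\ge|p|$, the integral equals
\[
G_0(p)=\frac12\Big(\frac{\langle p,p^*\rangle_{z'}}{\langle p,p\rangle_{z'}}-\frac{\langle p,p^*\rangle_z}{\langle p,p\rangle_z}\Big).
\]
This is smooth and homogeneous of degree $-2$. On the unit circle, $G_0$ and its gradient are $O(\dist(z,z'))$.

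Let $\chi$ be a bump function equal to one near the origin. Then $G-\chi G_0$ is continuous with compact support, so it contributes $o(1)$ because $\alpha\ne0$. The remaining term is $\sum_pe(\alpha\cdot p)G_0(p)\chi(p/\sqrt N)$. Sum by parts once, in a direction $p_0$ with $e(\alpha\cdot p_0)\ne1$. The terms become $O(\dist(z,z')(1+|p|)^{-3})$, uniformly in $N$. Dominated convergence proves the claim about \eqref{eq:hyp}.
\end{proof}

\begin{lemma}\label{lem:axis}
There is a hyperbolic $\gamma_0\in\Gamma$ fixing $E$ such that $h_E(\gamma_0z)\ne h_E(z)$, and such that the axis of $\gamma_0$ lies in no plane $\Pi(X_1)$ with $Q(X_1)=5$ and $X_1\ne\pm E$.
\end{lemma}

\begin{proof}
The map $\gamma\mapsto h_E(\gamma z)-h_E(z)$ is a homomorphism on the stabilizer $\Gamma_E$. The plane $\Pi(E)$ is given by $x=i(2-i)\xi$ with $\xi\in\R$. For some $k\ge1$, the group $\Gamma_E$ contains the translation $P:\xi\mapsto\xi+k$.

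The condition $(E,X_2)=2$ says that $(2-i)B=1+in$ with $n\equiv2\pmod5$. Then
\[
y\,u(X_2)=A(5\xi^2+y^2)-2n\xi+C,\qquad m^2=n^2-5AC.
\]
In $J_N(z,Pz)$, the terms with $A\ne0$ telescope to zero along each $P$-orbit. If $A=0$, then the congruences force $n=m$, and the sum over $C$ contributes $-2mk/N^2$. Hence $h_E(Pz)-h_E(z)=-k/5\neq0$.

Take $\gamma\in\Gamma_E$ not fixing $\infty$, and let $\gamma_0=P^j\gamma$ with $j$ large. Then $\gamma_0$ is hyperbolic, the homomorphism is nonzero on it, and its axis is a semicircle of radius greater than $\sqrt5$. Each $\Pi(X_1)$ is either vertical or a hemisphere of radius at most $\sqrt5$. A semicircle lies in only one vertical plane.
\end{proof}

\subsection{The Seifert surface}

Let $c_0$ be the axis of $\gamma_0$. The fixed space of $\gamma_0$ is a rational plane containing $E$. A second rational vector in it defines a plane $\Pi'\ne\Pi(E)$ that contains $c_0$. The stabilizer $\Gamma'\subset\Gamma$ of this vector is a lattice acting on $\Pi'$, and $\gamma_0\in\Gamma'$. All closed geodesics of $\Gamma'\backslash\Pi'$ are hyperbolic in $M$.

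By Lemma \ref{lem:axis}, each $\Pi(X_1)$ that meets $\Pi'$ does so along a line. Orient $\Pi'$, and orient the line so that $du(X_1)\wedge d\xi>0$ for its arc length $\xi$. Let $\eta$ be the locally finite sum over $X_1$ of the measures $dh_{X_1}$ on these lines. It is a $\Gamma'$-invariant signed measure on $\Pi'$ without atoms. The vectors $\pm E$ contribute equally, so one period of $c_0$ has mass $\eta_0=\pm2(h_E(\gamma_0z)-h_E(z))\ne0$.

For a chain $\sigma$ of geodesic triangles in $\Pi'$, let $\eta[\sigma]$ be the integral of its multiplicity function against $\eta$, where edges have weight one half. If $\sigma$ lifts a chain $s$ bounded by closed geodesics, we claim that
\begin{equation}\label{eq:eta}
\lim_{N\to\infty}N^{-2}\sum_{m\le N}\iota(T_m;s)=\eta[\sigma].
\end{equation}
To see this, evaluate \eqref{eq:limit} termwise on one triangle. If $c_X\subset\Pi'$, then $\varphi^0(X)$ vanishes on $\Pi'$. Otherwise a crossing of $c_X$ with the triangle is transverse, and its sign is that of the derivative of $u(X_2)$ along the oriented line. It has weight $1$ in the interior, $\frac12$ on an edge, and at most $1$ at a vertex.

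For a fixed $X_1$, the vectors $X_2$ for which $c_X$ passes through a given vertex lie on a plane ellipse of diameter $O(m)$. There are $O(m^{2/3})$ of them by Jarn\'ik's theorem, so vertices are negligible. Now \eqref{eq:eta} follows from Lemma \ref{lem:flux}.

\begin{proof}[Proof of Theorem \ref{thm:A}(b)]
Let $\omega_{\rm r}$ and $\omega_{\rm a}$ be the repelling and attracting endpoints of $c_0$, and let $\Pi'_\pm$ be the two components of $\Pi'\setminus c_0$. The commutator subgroup of $\Gamma'$ has the whole circle as its limit set. So it contains hyperbolic elements $\delta_\pm$ whose two fixed points lie in the open boundary arc of $\Pi'_\pm$. Passing to powers, we may assume that $\delta_\pm\omega_{\rm a}$ and $\delta_\pm^{-1}\omega_{\rm r}$ lie in that arc too.

As $n\to\infty$, the axis of $\gamma_0^n\delta_\pm$ converges to the line from $\delta_\pm^{-1}\omega_{\rm r}$ to $\omega_{\rm a}$. Both this line and its image under $\delta_\pm$ lie in $\Pi'_\pm$. Choose points $p_n^\pm$ on the axes that converge to points $p^\pm$ of the limit lines. Put $q_n^\pm=\delta_\pm p_n^\pm$. Let $\sigma_n$ be the geodesic quadrilateral with vertices
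\[
p_n^-,\quad\gamma_0^nq_n^-,\quad\gamma_0^nq_n^+,\quad p_n^+.
\]
Its two long sides project to closed geodesics $c_n^\pm$, and they lie on opposite sides of $c_0$. So $\sigma_n$ covers $n+O(1)$ periods of $c_0$, with multiplicity $\pm1$.

For each $\varepsilon>0$, the part of $\sigma_n$ at distance more than $\varepsilon$ from $c_0$ lies in $K\cup\gamma_0^nK$, where $K$ is compact and independent of $n$. The $|\eta|$-mass per period of the set $\{0<\dist(\cdot,c_0)\le\varepsilon\}$ tends to zero with $\varepsilon$. Therefore
\[
\eta[\sigma_n]=\pm n\eta_0+o(n).
\]

The two short sides project to the loop $[q_n^-,q_n^+]+[p_n^+,p_n^-]$. Its class in $H_1(\Gamma'\backslash\Pi')$ is $[\delta_+]-[\delta_-]=0$. These loops converge as $n\to\infty$. The limit loop bounds the image of a finite chain of geodesic triangles, and four more triangles join it to the $n$th loop. So the $n$th loop bounds the image of a chain $\sigma_n'$ consisting of boundedly many triangles in a fixed compact set. In particular $\eta[\sigma_n']=O(1)$.

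The image $s$ of $\sigma_n-\sigma_n'$ in $M$ has boundary $c_n^--c_n^+$, a sum of hyperbolic geodesics. It is homologous relative to its boundary to a Seifert surface, which has the same numbers $\iota(T;s)$ \cite[Lemma 2.15 and Remark 2.23]{C1}. For large $n$ we have $\eta[\sigma_n-\sigma_n']\ne0$. By \eqref{eq:eta}, it follows that $\limsup_m|\iota(T_m;s)|/m>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} S. B\"ocherer and S. Raghavan, \emph{On Fourier coefficients of Siegel modular forms}, J. Reine Angew. Math. \textbf{384} (1988), 80--101.

\bibitem{Borel} A. Borel, \emph{Introduction aux groupes arithm\'etiques}, Hermann, Paris, 1969.

\bibitem{BFIL} J. H. Bruinier, J. Funke, \"O. Imamo\=glu and Y. Li, \emph{Modularity of generating series of winding numbers}, Res. Math. Sci. \textbf{5} (2018); arXiv:1711.08907.

\bibitem{C1} M. B. Christensen, \emph{Linking numbers and non-holomorphic Siegel modular forms}, arXiv:2410.17231.

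\bibitem{C2} M. B. Christensen, \emph{Linking numbers and special differential characters in arithmetic hyperbolic manifolds}, arXiv:2610.18503.

\bibitem{ELMV} M. Einsiedler, E. Lindenstrauss, Ph. Michel and A. Venkatesh, \emph{The distribution of closed geodesics on the modular surface, and Duke's theorem}, Enseign. Math. \textbf{58} (2012), 249--313; arXiv:1109.0413.

\bibitem{GMO} J. Griffin, J. Marklof and T. Osman, \emph{Limit laws for Siegel theta sums}, arXiv:2611.34514.

\bibitem{KM} D. Y. Kleinbock and G. A. Margulis, \emph{Bounded orbits of nonquasiunipotent flows on homogeneous spaces}, Amer. Math. Soc. Transl. Ser. 2 \textbf{171} (1996), 141--172.

\bibitem{KuM} S. S. Kudla and J. J. Millson, \emph{Intersection numbers of cycles on locally symmetric spaces and Fourier coefficients of holomorphic modular forms in several complex variables}, Publ. Math. IH\'ES \textbf{71} (1990), 121--172.

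\bibitem{LRS} W. Luo, Z. Rudnick and P. Sarnak, \emph{The variance of arithmetic measures associated to closed geodesics on the modular surface}, J. Mod. Dyn. \textbf{3} (2009), 271--309.

\bibitem{MW} J. Marklof and M. Welsh, \emph{Bounds for theta sums in higher rank II}, arXiv:2305.06995.

\bibitem{Weil} A. Weil, \emph{Sur certains groupes d'op\'erateurs unitaires}, Acta Math. \textbf{111} (1964), 143--211.

\end{thebibliography}

\end{document}
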